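\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dS}{\mathbb S^{n+1}_1}
\newcommand{\s}{\sigma}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of an inequality in de Sitter space]
{A short proof of an isoperimetric type inequality in de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xiao's convergence theorem for the locally constrained inverse scalar curvature flow in de Sitter space, and of the resulting inequality for $2$-convex hypersurfaces. The curvature estimate is carried out for the mean curvature and rests on the Cauchy--Schwarz inequality.
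\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}
Equip $\R^{n+2}$, $n\geq2$, with the Lorentz product $\ip vv=-(v^0)^2+\sum_{i\geq1}(v^i)^2$, and put $e_0=(1,0,\dots,0)$. We work in the upper half of de Sitter space,
\[\dS=\{y:\ip yy=1,\ y^0>0\}.\]
Its points are $y=\sinh(r)e_0+\cosh(r)z$ with $r>0$ and $z\in\mathbb S^n$. Its metric is $-dr^2+\phi^2(r)\tilde g$, where $\phi=\cosh$ and $\tilde g$ is the round metric. The level sets of $r$ are the radial coordinate slices.

A compact hypersurface is star-shaped if it is a graph $r=\rho(z)$ over $\mathbb S^n$, and spacelike if it inherits a Riemannian metric. It then has a future directed unit normal $\nu$ and a support function $u=-\ip{\phi\partial_r}{\nu}$. Hypersurfaces are taken to be smooth; for $C^2$ hypersurfaces see Remark \ref{rem-c2}.

\begin{defin}
Let $\s_k$ be the $k$-th elementary symmetric polynomial and $\Gamma_2=\{\kappa\in\R^n:\s_1(\kappa)>0,\ \s_2(\kappa)>0\}$. A spacelike hypersurface is \emph{strictly $2$-convex} if its principal curvature vector lies in $\Gamma_2$ everywhere, and \emph{$2$-convex} if it lies in $\bar\Gamma_2$ everywhere.
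\end{defin}

Our purpose is to give a simpler proof of the following theorem of Xiao \cite{Xiao}.

\begin{theorem}
\label{thm}
Set $b_{n,2}=\binom n2^{1/2}$. For every spacelike, compact, star-shaped, strictly $2$-convex hypersurface $M_0\subset\dS$, the flow
\begin{equation}\label{flow}
X_t=\big(u-b_{n,2}\,\phi'\s_2^{-1/2}\big)\nu
\end{equation}
starting from $M_0$ is defined for all $t\geq0$, and $M_t$ tends smoothly to a radial coordinate slice as $t\to\infty$.
\end{theorem}

\begin{corollary}
\label{cor}
Every spacelike, compact, star-shaped, $2$-convex hypersurface $M\subset\dS$ satisfies
\begin{equation}\label{ineq}
\int_M\s_2\,d\mu-(n-1)|M|\leq\xi_{2,0}(|M|),
\end{equation}
where $\xi_{2,0}(m)=\binom{n-1}2m-\binom n2|\mathbb S^n|^{2/n}m^{1-2/n}$ is the function that gives equality on slices. For $n\geq3$, equality holds exactly when $M$ is totally umbilic. For $n=2$ it always holds.
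\end{corollary}

In \cite{Xiao} equality is said to occur only on slices, and this has to be adjusted as above. Indeed, a small Lorentz boost takes a slice to a totally umbilic hypersurface of $\dS$ that is not a slice, and it changes neither side of \eqref{ineq}. For $n=2$, equality in \eqref{ineq} is the Gauss--Bonnet formula.

\subsection{Background and motivations}
Guan--Li \cite{GL09} used an inverse curvature flow to prove the Alexandrov--Fenchel inequalities for star-shaped $k$-convex hypersurfaces of Euclidean space, and they introduced locally constrained flows in \cite{GL15}. In de Sitter space, Andrews--Hu--Li \cite{AHL} obtained inequalities for convex hypersurfaces by duality. Scheuer \cite{Sch21} treated mean convex hypersurfaces with the $\s_1$ analogue of \eqref{flow}, and Xiao \cite{Xiao} then proved Theorem \ref{thm}. Different flows, driven by Hessian quotients, have since been studied by Ma \cite{Ma25,Ma26}.

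The difficulty in Theorem \ref{thm} is the curvature estimate. In \cite{Xiao} the largest principal curvature $\kappa_1$ is differentiated in the viscosity sense, following \cite{BCD}. The third order terms are then controlled by Lu's concavity inequality \cite{Lu}, a hierarchy of small parameters, and separate arguments according to the size of $\kappa_2/\kappa_1$. We need none of these. We estimate the smooth function $H=\s_1$, and all third order terms are handled by one application of the Cauchy--Schwarz inequality (Lemma \ref{lem-key}). In addition, the height $\phi'$ is a supersolution of the linearized equation. This replaces the barrier argument for the $C^0$ estimate, and it shows, for every $n\geq2$, that the limit is a slice and not just totally umbilic.

Lemma \ref{lem-key} belongs to the family of Jacobi inequalities for $\log\s_1$, developed by Qiu \cite{Qiu} and Shankar--Yuan \cite{SY}; see also Qiu--Yan \cite{QY} for $\s_2=1$ in all dimensions. The idea of compensating a weak Jacobi inequality by $\sum\s_2^{ii}\kappa_i^2$ appears in \cite{SY}. The weights that we use in the Cauchy--Schwarz inequality appear in Chen--Jian--Zhou \cite{CJZ}, and Wang \cite{Wang} applied the inequality of \cite{SY} to hypersurfaces of hyperbolic space. Absorbing a term of order $H$ by a large multiple of a function of position goes back to Urbas \cite{Urb}. The lower order estimates and the monotonicity formula are adapted from \cite{Sch21,Xiao}. Passing to a limit flow is a standard device (see \cite{Sch22}), and the variational treatment of equality follows \cite{GL09}. No estimate from these papers is assumed below. We quote only classical identities, Newton's inequalities, and standard parabolic theory.

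\subsection{Outline}
Section \ref{sec2} fixes notation and proves the inequality for $\log H$. Section \ref{sec3} contains the variation and monotonicity formulas. The a priori estimates are in Section \ref{sec4}, and the proofs of Theorem \ref{thm} and Corollary \ref{cor} are completed in Section \ref{sec5}.

\section{Preliminary}
\label{sec2}
We write $g$, $\nabla$ and $A=(h_{ij})$ for the induced metric, its connection and the second fundamental form. Additional subscripts denote covariant derivatives.

\subsection{Elementary symmetric functions}
Let $H=\s_1$ and $E_k=\s_k/\binom nk$, with $\s_3=E_3=0$ if $n=2$. Since $2\s_2=H^2-|A|^2$, we have $\Gamma_2=\{H>|A|\}$. On this convex cone define the concave functions
\[f=\sqrt{H^2-|A|^2},\qquad F=\sqrt{E_2}=\frac{f}{\sqrt{n(n-1)}}.\]
Newton's inequalities state that $E_1E_3\leq E_2^2$ and $E_2\leq E_1^2$, the latter with equality only at umbilic points. Hence, on $\Gamma_2$,
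\begin{equation}\label{newton}
F\leq E_1,\qquad E_3\leq F^3\leq E_1E_2.
\end{equation}
The tensor $T^{ij}=\partial\s_2/\partial h_{ij}=Hg^{ij}-h^{ij}$ is positive definite there. It satisfies $T^{ij}h_{ij}=f^2$, $T^{ij}g_{ij}=(n-1)H$ and, by \eqref{newton},
\begin{equation}\label{B}
B:=\sum_i(H-\kappa_i)\kappa_i^2=\s_1\s_2-3\s_3\geq\frac{Hf^2}{n}.
\end{equation}

\subsection{Star-shaped graphs in $\dS$}
For a spacelike graph $r=\rho(z)$, with $\tn$ the connection of $\tilde g$, one has (see \cite[Section 1.6]{Ger})
\begin{equation}\label{graph}
\begin{gathered}
g_{ij}=\phi^2\tilde g_{ij}-\rho_i\rho_j,\qquad u=\frac{\phi^2}{\sqrt{\phi^2-|\tn\rho|^2}},\\
h_{ij}=\frac u\phi\Big(\tn_{ij}\rho-2\frac{\phi'}{\phi}\rho_i\rho_j+\phi\phi'\tilde g_{ij}\Big).
\end{gathered}
\end{equation}

\subsection{Hypersurfaces in $\dS$}
Let $X$ be the position vector and $s=\phi'(\rho)=\sinh\rho$ the height. As $\phi\partial_r=e_0+sX$, we have $s=-\ip X{e_0}$ and $u=-\ip\nu{e_0}$. Decomposing $e_0$ along $TM$, $X$ and $\nu$ gives
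\begin{equation}\label{us}
\phi\partial_r=u\nu-\nabla s,\qquad u^2=1+s^2+|\nabla s|^2.
\end{equation}
The Gauss and Weingarten formulas read $X_{ij}=h_{ij}\nu-g_{ij}X$ and $\nu_i=h_i^kX_k$, and $h_{ijk}$ is totally symmetric by the Codazzi equation. Therefore
\begin{equation}\label{hess}
s_{ij}=uh_{ij}-sg_{ij},\qquad u_{ij}=\ip{\nabla h_{ij}}{\nabla s}+uh_i^kh_{kj}-sh_{ij}.
\end{equation}
The sectional curvatures of the principal planes are $1-\kappa_i\kappa_j$. So Simons' identity for a Codazzi tensor (see \cite{CY}) takes the form
\begin{equation}\label{simons}
\tfrac12\Delta|A|^2=|\nabla A|^2+h^{ij}H_{ij}+\sum_{i<j}(1-\kappa_i\kappa_j)(\kappa_i-\kappa_j)^2.
\end{equation}

The next lemma is the main step of the proof.

\begin{lemma}
\label{lem-key}
Let $M\subset\dS$ be spacelike and strictly $2$-convex. At every point where $|\nabla H|\leq H^2/(3n)$,
\begin{equation}\label{key}
T^{ij}(\log H)_{ij}\geq\frac{f\Delta f}{H}-f^2H.
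\end{equation}
\end{lemma}

\begin{proof}
Apply $\frac12\Delta$ to $H^2=|A|^2+f^2$. Using \eqref{simons} and
\[\sum_{i<j}\kappa_i\kappa_j(\kappa_i-\kappa_j)^2=H\sum_i\kappa_i^3-|A|^4=f^2|A|^2-HB,\]
we obtain
\[T^{ij}H_{ij}\geq f\Delta f-f^2H^2+HB+|\nabla A|^2+|\nabla f|^2-|\nabla H|^2.\]
It therefore suffices to show that
\begin{equation}\label{kato}
|\nabla A|^2+|\nabla f|^2\geq|\nabla H|^2+\frac{T^{ij}H_iH_j}{H}-HB.
\end{equation}

In an orthonormal frame that diagonalizes $A$ at the point, put
\[N_k=f_k^2+h_{kkk}^2+3\sum_{i\neq k}h_{iik}^2.\]
The symmetry of $h_{ijk}$ gives $\sum_kN_k\leq|\nabla A|^2+|\nabla f|^2$. Since $HH_k=ff_k+\sum_i\kappa_ih_{iik}$, the Cauchy--Schwarz inequality yields
\[H^2H_k^2\leq\Big(f^2+\kappa_k^2+\frac13\sum_{i\neq k}\kappa_i^2\Big)N_k=\frac{H^2+2\kappa_k^2+2f^2}{3}\,N_k.\]
Write $x=\kappa_k/H\in(-1,1)$ and $y=f/H$. Then
\begin{align*}
\frac{3}{1+2x^2+2y^2}&\geq\frac3{1+2x^2}-6y^2\\
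&=2-x+(1-x)\frac{(1+x)^2-3x^2}{1+2x^2}-6y^2\\
&\geq2-x-3(1-x)x^2-6y^2.
\end{align*}
Here $1-x=T^{kk}/H$, and \eqref{B} gives $(1-x)x^2\leq B/H^3$ and $y^2\leq nB/H^3$. Thus
\[N_k\geq\Big(1+\frac{T^{kk}}H-(6n+3)\frac B{H^3}\Big)H_k^2.\]
Summing over $k$ proves \eqref{kato}, because $(6n+3)|\nabla H|^2\leq H^4$.
\end{proof}

\section{Curvature flow and monotonicity formula}
\label{sec3}
Under a normal variation $X_t=S\nu$ one has $\nu_t=\nabla S+SX$ in $\R^{n+2}$, and
\begin{equation}\label{var}
\partial_t\,d\mu=SH\,d\mu,\qquad\partial_th_i^j=\nabla^j\nabla_iS-Sh_i^kh_k^j+S\delta_i^j;
\end{equation}
see \cite[Section 3]{Sch21}. Write $S=u-w$ and $D=\partial_t-\ip{\nabla s}{\nabla\,\cdot\,}$. By \eqref{hess}, for any function $w$,
\begin{gather}
Ds=u(u-w)-|\nabla s|^2,\qquad Du=s(u-w)-\ip{\nabla w}{\nabla s},\label{Dsu}\\
Dh_i^j=-\nabla^j\nabla_iw+wh_i^kh_k^j-sh_i^j+(u-w)\delta_i^j.\label{Dh}
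\end{gather}
The flow \eqref{flow} is the case $w=s/F$.

Let $\mathcal A_2=\int\s_2\,d\mu-(n-1)|M|$. Since $T^{ij}$ is divergence free, \eqref{var} and the identity in \eqref{B} give
\begin{equation}\label{first}
\frac d{dt}|M_t|=\int S\s_1\,d\mu,\qquad\frac d{dt}\mathcal A_2=3\int S\s_3\,d\mu.
\end{equation}

\begin{lemma}
\label{lem-mono}
Let $n\geq3$. Along a compact, strictly $2$-convex solution of \eqref{flow}, $|M_t|$ does not increase and $\mathcal A_2$ does not decrease.
\end{lemma}

\begin{proof}
Contracting the first identity in \eqref{hess} with the divergence free tensor $\partial\s_{k+1}/\partial h_{ij}$ and integrating gives the Minkowski identities $\int uE_{k+1}\,d\mu=\int sE_k\,d\mu$ for $0\leq k<n$. Hence, by \eqref{first} and \eqref{newton},
\begin{align*}
\frac d{dt}|M_t|&=n\int\frac sF(F-E_1)\,d\mu\leq0,\\
\frac d{dt}\mathcal A_2&=3\binom n3\int\frac sF(F^3-E_3)\,d\mu\geq0.\qedhere
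\end{align*}
\end{proof}

\section{Long time existence of \eqref{flow}}
\label{sec4}
Up to tangential diffeomorphisms, \eqref{flow} is the scalar equation
\begin{equation}\label{scalar}
\rho_t=\phi\Big(1-\frac{\phi'}{uF}\Big)\quad\text{on }\mathbb S^n.
\end{equation}
By \eqref{graph}, it is parabolic and concave in $\tn^2\rho$ as long as $\rho>0$ and the graph is spacelike and strictly $2$-convex. So it has a unique smooth solution with these properties on a maximal interval $[0,t^*)$. Put
\[s_0=\min_{M_0}s,\qquad u_0=\max_{M_0}u,\qquad F_0=\min_{M_0}F.\]
The positive constants $c,C,C_1,C_2$ below depend only on $n,s_0,u_0,F_0$ and $\max_{M_0}H$.

\subsection{Estimates up to first order}
In this section $w=s/F$ and $\ell=\log F$. We also set
\[a^{ij}=\frac w{f^2}T^{ij},\qquad L=D-a^{ij}\nabla_i\nabla_j,\qquad\theta=\frac{E_1}F,\qquad P=a^{ij}h_i^kh_{kj}-s.\]
From the properties of $T^{ij}$, together with \eqref{newton} and \eqref{B},
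\begin{equation}\label{a}
\begin{gathered}
a^{ij}h_{ij}=w,\qquad a^{ij}h_{ijk}=w\ell_k,\qquad a^{ij}g_{ij}=\frac{w\theta}F,\\
\theta\geq1,\qquad P\geq s(\theta-1)\geq0.
\end{gathered}
\end{equation}

\begin{lemma}
\label{lem-evol}
Along \eqref{flow},
\begin{align}
Ls&=(u-w)^2+w^2(\theta-1)-|\nabla s|^2,\label{Ls}\\
Lu&=-uP-\frac{|\nabla s|^2}F,\label{Lu}\\
L\ell&=P+\frac uF(\theta-1)+a^{ij}\ell_i\Big(\frac{2s_j}s-\ell_j\Big).\label{Ll}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{hess} and \eqref{a},
\[a^{ij}s_{ij}=uw-w^2\theta,\qquad a^{ij}u_{ij}=w\ip{\nabla\ell}{\nabla s}+uP+s(u-w).\]
Subtracting these from \eqref{Dsu} and using $\nabla w+w\nabla\ell=\nabla s/F$ gives \eqref{Ls} and \eqref{Lu}. Contracting \eqref{Dh} with $T^{ij}/f^2=a^{ij}/w$ gives
\[D\ell=-\frac{a^{ij}w_{ij}}w+P+\frac{(u-w)\theta}F.\]
Since $w=se^{-\ell}$, we have
\[\frac{a^{ij}w_{ij}}w=\frac{u-w\theta}F-a^{ij}\ell_{ij}-a^{ij}\ell_i\Big(\frac{2s_j}s-\ell_j\Big),\]
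and \eqref{Ll} follows.
\end{proof}

\begin{lemma}
\label{lem-c1}
The function $t\mapsto\min_{M_t}s$ is non-decreasing, and
\[s_0\leq s\leq u,\qquad|\nabla s|\leq u,\qquad1\leq u\leq u_0.\]
\end{lemma}

\begin{proof}
By \eqref{Ls} and \eqref{Lu},
\begin{equation}\label{super}
\partial_ts-a^{ij}s_{ij}=Ls+|\nabla s|^2\geq0
\end{equation}
and $Lu\leq0$. Now apply the maximum principle and \eqref{us}.
\end{proof}

\subsection{Uniform bounds of $F$}

\begin{lemma}
\label{lem-F}
Along \eqref{flow}, $F_0\leq F\leq C$.
\end{lemma}

\begin{proof}
The first two terms on the right of \eqref{Ll} are non-negative, and the third contains the factor $\nabla\ell$. So the maximum principle gives the lower bound.

The third term is at most $a^{ij}s_is_j/s^2\leq\theta|\nabla s|^2/(sF^2)$. Also $(1-2u)P\leq-s(\theta-1)$, because $u\geq1$. Hence $\Psi=\ell+2u$ satisfies
\[L\Psi\leq(\theta-1)\Big(-s+\frac uF+\frac{|\nabla s|^2}{sF^2}\Big)+\frac{|\nabla s|^2}F\Big(\frac1{sF}-2\Big).\]
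Both large brackets are negative where $F\geq2u/s$. In particular $L\Psi\leq0$ wherever $\Psi\geq K:=\log(2u_0/s_0)+2u_0$. The maximum principle gives $\Psi\leq\max\{K,\max_{M_0}\Psi\}$.
\end{proof}

\subsection{Uniform bounds for principal curvatures}

\begin{lemma}
\label{lem-c2}
Along \eqref{flow}, $|A|<H\leq C$.
\end{lemma}

\begin{proof}
Take the trace of \eqref{Dh} and expand $\Delta w=\Delta(s/F)$, using $\Delta s=uH-ns$ and $\Delta F/F=\Delta f/f$:
\begin{align*}
DH&=w\frac{\Delta f}f+w|A|^2-\Big(s+\frac uF\Big)H+nu+\frac2F\big(\ip{\nabla s}{\nabla\ell}-s|\nabla\ell|^2\big)\\
&\leq w\frac{\Delta f}f+wH^2+nu+\frac{|\nabla s|^2}{2sF}.
\end{align*}
Divide by $H$ and subtract $w/f^2$ times \eqref{key}. The terms containing $\Delta f$ cancel. As $H\geq nF_0$, Lemmas \ref{lem-c1} and \ref{lem-F} give
\begin{equation}\label{LH}
L\log H\leq2wH+\frac CH\leq C_1H\qquad\text{wherever }|\nabla H|\leq\frac{H^2}{3n}.
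\end{equation}
Since $w^2\theta=s^2H/(nF^3)$, the same lemmas and \eqref{Ls} give
\[Ls\geq cH-C_2.\]

Let $\lambda=(C_1+1)/c$ and $G=\log H-\lambda s$. Fix $t_1<t^*$, and suppose that the maximum of $G$ over $0\leq t\leq t_1$ is attained at a positive time. At that point $LG\geq0$ and $|\nabla H|=\lambda H|\nabla s|\leq\lambda u_0H$. If $H\geq3n\lambda u_0$ there, then \eqref{LH} applies and
\[0\leq LG\leq-H+\lambda C_2.\]
So $H\leq\lambda\max\{3nu_0,C_2\}$ at that point. Because $0<s\leq u_0$, this bounds $G$, and hence $H$, independently of $t_1$.
\end{proof}

\begin{proposition}
\label{pro-long}
We have $t^*=\infty$, and each derivative of $\rho$ is bounded on $\mathbb S^n\times[0,\infty)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-c1} and \eqref{graph}, $\rho$ stays in a compact subinterval of $(0,\infty)$ and the graphs are uniformly spacelike. By Lemmas \ref{lem-F} and \ref{lem-c2}, $\kappa$ stays in a compact subset of $\Gamma_2$. Thus $\tn^2\rho$ and $\rho_t$ are bounded, and \eqref{scalar} is uniformly parabolic along the solution. For a smooth, concave, uniformly parabolic equation, such bounds imply a $C^{2,\alpha}$ bound by Krylov's theorem \cite{Kry}. The Schauder estimates then give bounds of all orders. These do not depend on $t$, so short time existence excludes $t^*<\infty$.
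\end{proof}

\section{Convergence and inequality}
\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm}]
Only the convergence remains to be shown. By Lemma \ref{lem-c1}, $\min_{M_t}s$ has a limit $s_\infty\in(0,\infty)$. Let $t_j\to\infty$. By Proposition \ref{pro-long}, a subsequence of $\rho(\cdot,t_j+\cdot)$ converges smoothly on $\mathbb S^n\times[-1,0]$. The limit is a spacelike, strictly $2$-convex solution of \eqref{scalar} with $\min s=s_\infty$ at every time.

On this limit flow, $s$ satisfies \eqref{super} and attains its space-time minimum at the final time. The strong maximum principle gives $s\equiv s_\infty$. Since $s_\infty$ does not depend on the sequence, $M_t$ converges smoothly to the slice $\{\sinh r=s_\infty\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $n=2$, the Gauss curvature is $1-\s_2$ and both sides of \eqref{ineq} equal $-4\pi$. Let $n\geq3$ and put $\gamma=1-(|\mathbb S^n|/|M|)^{2/n}$. Then $\xi_{2,0}'(|M|)=\binom{n-1}2\gamma$, and \eqref{ineq} is equivalent to
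\begin{equation}\label{mean}
\int_ME_2\,d\mu\leq\gamma|M|.
\end{equation}
If $M$ is totally umbilic, then $E_2$ is constant by the Codazzi equation, and $M$ is a sphere of constant curvature $1-E_2$. So $E_2=\gamma$ and equality holds. This applies in particular to slices.

Suppose that $M$ is strictly $2$-convex, and let $M_\infty$ be the slice given by Theorem \ref{thm}. The function $\xi_{2,0}$ increases on $[|\mathbb S^n|,\infty)$, and $|M_\infty|>|\mathbb S^n|$. Lemma \ref{lem-mono} therefore gives
\[\mathcal A_2(M)\leq\mathcal A_2(M_\infty)=\xi_{2,0}(|M_\infty|)\leq\xi_{2,0}(|M|).\]

If $M$ is only $2$-convex, move it for a short time along the vector field $\phi\partial_r=u\nu-\nabla s$. By \eqref{Dh} with $w=0$, the shape operator solves $\frac d{dt}h_i^j=-sh_i^j+u\delta_i^j$ along each trajectory. Hence, for small $t>0$,
\begin{equation}\label{shift}
\kappa(t)=\alpha\kappa(0)+\beta(1,\dots,1)\quad\text{with }\alpha,\beta>0,
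\end{equation}
and this vector lies in $\Gamma_2$. Letting $t\to0$ proves \eqref{ineq} for $M$.

Finally, assume equality. The open set $U=\{\s_2>0\}\subset M$ is not empty, because $uh_{ij}\geq sg_{ij}$ at a minimum point of $s$. So $\gamma>0$ by \eqref{mean}. Small variations of $\rho$ with compact support in $U$ keep $M$ $2$-convex, and hence $\mathcal A_2-\xi_{2,0}(|\cdot|)$ is stationary under them. By \eqref{first}, this means $3\s_3=\binom{n-1}2\gamma\s_1$, that is, $E_3=\gamma E_1$ on $U$. Newton's inequalities now give
\begin{equation}\label{chain}
E_2^2\geq E_1E_3=\gamma E_1^2\geq\gamma E_2\quad\text{on }U.
\end{equation}
Thus $E_2\geq\gamma$ on $U$, so $U$ is also closed and $U=M$. Equality in \eqref{mean} forces $E_2\equiv\gamma$. Then \eqref{chain} gives $E_1^2=E_2$, and $M$ is totally umbilic.
\end{proof}

\begin{remark}
\label{rem-c2}
If $M_0$ is only $C^2$, approximate its radial function in $C^2$ by smooth functions. The constants in Lemmas \ref{lem-c1}--\ref{lem-c2} are uniform along the approximation. By the interior Krylov and Schauder estimates, a subsequence of the flows converges to a solution of \eqref{scalar} with initial value $M_0$. This solution is smooth and strictly $2$-convex for $t>0$, with $\tn^2\rho$ and $\rho_t$ bounded up to $t=0$, and it converges to a slice by Theorem \ref{thm}.

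The proof of Corollary \ref{cor} also covers $C^2$ hypersurfaces. Indeed, \eqref{shift} and the time integral of \eqref{first}, written for graphs, involve only two spatial derivatives of $\rho$ and so pass to $C^2$ limits. Moreover, if $d\nu=\kappa\,dX$, then $d\kappa\wedge dX=0$ in the sense of distributions. So $\kappa$ and $\nu-\kappa X$ are constant, and a totally umbilic $C^2$ hypersurface is a smooth hyperplane section.
\end{remark}

\end{document}
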